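\documentclass[preprint, prd, aps, floatfix, nofootinbib, a4paper]{revtex4-1}

\usepackage{amsmath, amssymb, amsfonts, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\scri}{\mathscr{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{result}[1]
  {\par\medskip\noindent\textbf{(#1)}\ \itshape}{\par\medskip}

\begin{document}

\title{Twistors, radiation, and conserved charges at null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twistors on a radiation-free section of $\scri^+$ are isomorphic to the
twistors of flat spacetime, and radiation is usually taken to destroy all
but the trivial ones. Here we remove the restriction to radiation-free
sections. At valence two, the case which enters Penrose's charge, we show
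that the dimension of the twistor space of a section can be any integer
greater than two, \emph{except five}. For radiation of finite, non-zero
total energy the dimension is three, four or six. Three of these twistors
are trivial, six occur exactly for an inverse-cube shear of Sparling--Tod
type, and a single non-trivial twistor forces the radiation to have
\emph{one helicity}. Penrose's charge is exactly conserved for each of
these twistors. At every valence, provided the news decays, the flat
dimension is attained only in the absence of radiation. Finally, we classify
the quadratic twistors which extend through a finite burst of radiation.
They first appear at valence four, and they exist exactly when the burst is
a \emph{pure quadrupole} in a suitable conformal frame.
\end{abstract}

\maketitle

\section{Introduction}
A conservation law compares measurements made at different times, and so it
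needs some structure which can be carried from one time to another. In
Minkowski space the solutions of the twistor equation provide such a
structure. Contracted with the linearized Weyl spinor and integrated over a
2-surface, they give energy, momentum and angular momentum, with values that
do not change when the surface is deformed through vacuum \cite{pr2}.

An isolated system in general relativity retains part of this picture at
null infinity \cite{penrose65}, where the Poincar\'e group is replaced by
the Bondi--Metzner--Sachs (BMS) group \cite{sachs}. Penrose's twistorial
charge \cite{penrose82} can be evaluated on a cut of $\scri^+$. Dray and
Streubel extended it to the whole BMS algebra \cite{ds}, and their charge
agrees with the one obtained by symplectic methods \cite{shaw,wz,gps}.

The difficulty lies in passing from one cut to the next. The components of
the twistor equation intrinsic to $\scri^+$ are overdetermined, and at
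valence one they have a non-trivial solution only when the Bondi news
vanishes \cite{prabhu}. Most authors therefore discard some of the
components. One may keep those tangent to a cut \cite{penrose82,ds}, those
independent of the shear \cite{prabhu}, or another consistent subset
\cite{helfer,kmr}. The alternative is to keep every component and give up
the radiation. Goodenbour \cite{goodenbour} showed that on a radiation-free
section the twistors of valence one and two are then isomorphic to those of
flat spacetime, and used this to interpret the Dray--Streubel charge. The
covariant wedge algebra of Cresto and Freidel \cite{cf} is likewise
associated with non-radiative cuts.

This article keeps every intrinsic component \emph{and} the radiation. We
first write the equation at arbitrary valence and find when the isomorphism
with flat spacetime holds (\S\ref{sec:equation}). At valence two, it is
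stated in \cite{goodenbour} that integrability again requires the news to
vanish. We find that this is not so, and we determine the possible twistor
spaces on an arbitrary section (\S\ref{sec:valencetwo}). We then ask what
kind of radiation a twistor can survive. At valence two, radiation of finite
energy must have a single helicity, while at valence four a twistor can
cross a finite burst (\S\ref{sec:radiation}). The surviving twistors of
valence two give exactly conserved charges, which we compare with those of
Dray and Streubel (\S\ref{sec:charges}). We close with what remains open
(\S\ref{sec:discussion}). The principal statements are labeled (A)--(E).

Some of the examples have a long history. Shears with an inverse-cube
dependence on retarded time were used by Sparling and Tod to construct an
explicit $\mathcal{H}$-space \cite{st}. The local form of the examples is
familiar in mechanics, from the Ermakov--Pinney equation \cite{pinney} and
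from the classification of quadratic invariants by Lewis and Leach
\cite{ll}. What is new here is the classification for smooth data on the
\emph{real} $\scri^+$. The retarded time is then real while the angular
derivative is complex, so the problem is not one of ordinary differential
equations, and the compactness of the cuts plays an essential part.

\subsection{Notation and conventions}
We follow Penrose and Rindler \cite{pr1,pr2}. All fields are smooth, and
dimensions are complex dimensions. The shear is the free datum on $\scri^+$
in the asymptotic characteristic problem \cite{kannar}, and we treat it as
an arbitrary smooth field.

\subsubsection{Frames on \texorpdfstring{$\scri^+$}{I+}}
Let $(o^A,\iota^A)$ be a spin frame with $o_A\iota^A=1$, such that
$n^a=\iota^A\bar\iota^{A'}$ is tangent to the generators and
$m^a=o^A\bar\iota^{A'}$ is tangent to the cuts of constant $u$. We use only
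frames in which $\kappa'=\sigma'=\rho'=\tau=0$ and the weighted derivative
\cite{ghp} along $n^a$ is $\partial_u$, written as a dot. The spin frame is
then independent of $u$ and
\begin{equation}\label{eq:frame}
\eth o^A=-\sigma\iota^A,\qquad \eth\iota^A=\bar\eth\iota^A=0 .
\end{equation}

In a \emph{Bondi frame} the cuts are unit spheres and the news is
$N=-\dot{\bar\sigma}$. Given a stereographic coordinate $z$, we obtain a
\emph{flat frame} by rescaling the metric of the cuts to $2\,dz\,d\bar z$
and replacing $u$ by $Pu$, where $P=(1+|z|^2)/\sqrt2$. In a flat frame
$\eth=\partial_z$, which from here on is written as a prime, and
$\dot\sigma=-P^{-2}\bar N$. A function annihilated by $\partial_z$ is called
antiholomorphic. Formulas containing primes refer to a flat frame.

\subsubsection{Homogeneous functions}
Two flat frames are related by a M\"obius transformation with
$d\tilde z/dz=J^{-2}$, where $J$ is linear in $z$. A quantity has
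\emph{homogeneity} $(r,s)$ if it transforms as
$\tilde\eta=J^{-r}\bar J^{-s}\eta$. The homogeneities of $u$, $\sigma$ and
$\dot\sigma$ are $(1,1)$, $(-3,1)$ and $(-4,0)$.

We need the following facts \cite{et,pr1}. For an integer $r\geq0$, the
operator $\partial_z^{r+1}$ represents $\eth^{r+1}$ and maps homogeneity
$(r,s)$ covariantly to homogeneity $(-r-2,s)$. If $s\ge0$ it is surjective
on the sphere, and its kernel consists of the polynomials of degree at most
$r$ in $z$ and at most $s$ in $\bar z$. We call these \emph{polynomials of
bidegree} $(r,s)$. They are regarded as homogeneous polynomials in a spinor
and its conjugate, so that zeros at $z=\infty$ are counted.

A \emph{complex cut} is a complex function $w$ on the sphere with
homogeneity $(1,1)$.

\subsubsection{Sections}
A \emph{section} $\cS$ is an open subset of $\scri^+$ which meets every
generator in a non-empty interval. It contains a cut, and after a
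supertranslation we may suppose that this cut is $u=0$. The section is
\emph{radiation-free} if $N\equiv0$ on it.

\section{The twistor equation on \texorpdfstring{$\scri^+$}{I+}}
\label{sec:equation}
We begin by collecting the intrinsic components of the symmetric valence-$k$
twistor equation,
\begin{equation}\label{eq:twistor}
\nabla_{A'}^{(A}\gamma^{B\ldots C)}=0,
\end{equation}
into a generating polynomial. Put $\kappa^A=o^A+L\iota^A$, where $L$ is a
complex parameter, and define
\begin{equation}
F=\gamma^{B\ldots C}\kappa_B\cdots\kappa_C=\sum_{j=0}^kF_jL^j .
\end{equation}
The vector $\kappa^A\bar\iota^{A'}=m^a+Ln^a$ is tangent to $\scri^+$, and
\eqref{eq:frame} gives
$(\eth+L\partial_u)\kappa^A=-\sigma\partial_L\kappa^A$. Contracting
\eqref{eq:twistor} with $\bar\iota^{A'}$ and $k+1$ copies of $\kappa_A$
therefore yields
\begin{equation}\label{eq:DF}
DF=0,\qquad D=\eth+L\partial_u+\sigma\partial_L ,
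\end{equation}
or, in components,
\begin{equation}\label{eq:recursion}
\eth F_j+\dot F_{j-1}+(j+1)\sigma F_{j+1}=0,\qquad 0\le j\le k+1,
\end{equation}
where coefficients with an index out of range are zero. The contractions
with $\bar o^{A'}$ all contain a derivative transverse to $\scri^+$, with
the single exception of
\begin{equation}\label{eq:top}
\bar\eth F_k=0 .
\end{equation}

We write $\cT_k$ for the space of solutions of \eqref{eq:DF} and
\eqref{eq:top} on $\cS$, and call its elements \emph{twistors}. For $k=1,2$
these are the equations imposed in \cite{goodenbour}. The product of two
twistors is a twistor. The operator $D$ is the vector field of Newman's good
cut equation $\eth^2Z=\sigma(Z,z,\bar z)$ \cite{newman}, so a twistor is a
polynomial first integral of that equation. The same recursion governs the
symmetry parameters of the celestial $Lw_{1+\infty}$ algebra
\cite{kmry,cf}.

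A change of frame rescales $F$ and acts affinely on $L$. Between flat
frames,
\begin{equation}
\tilde F=\bar J^{-k}F,\qquad \tilde L=(JL-J'u)/\bar J .
\end{equation}
Hence the \emph{degree} $m$ of $F$ in $L$ is invariant, and the leading
coefficient $F_m$ has homogeneity $(m,k-m)$. On the cut $u=0$ every $F_j$
has homogeneity $(j,k-j)$.

The twistors of degree zero are the polynomials of bidegree $(0,k)$. They
are products of asymptotically constant spinors and exist whatever the
shear. We call them \emph{trivial}.

\subsection{Comparison with flat-space twistors}
In flat spacetime the valence-$k$ twistors form the $k$th symmetric power of
a four-dimensional space. The isomorphism of \cite{goodenbour} extends to
every valence and has a converse.

\begin{result}{A}
Suppose either that $\cS$ is radiation-free, or that $\cS$ contains the
region $u\geq0$ of a Bondi frame in which $N$ and each of its angular
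derivatives tend uniformly to zero as $u\to\infty$. Then the leading
coefficient of a twistor of degree $m$ is a polynomial of bidegree
$(m,k-m)$, and
\begin{equation}\label{eq:flatdim}
\dim\cT_k\le\binom{k+3}{3}.
\end{equation}
For each $k\geq1$, equality holds if and only if $N\equiv0$, and in that
case $\cT_k=\mathrm{Sym}^k\cT_1$. If $N\not\equiv0$, no twistor has degree
one.
\end{result}

On a radiation-free section, \eqref{eq:recursion} shows that the $F_j$ are
polynomials in $u$. They extend to solutions for all $u$, so it is enough to
consider the second hypothesis. In the Bondi frame, $\sigma$ and its angular
derivatives are $o(u)$. The coefficient $F_m$ is independent of $u$, and
integrating \eqref{eq:recursion} successively gives
\begin{equation}
F_{m-j}=\frac{(-u)^j}{j!}\,\eth^jF_m+o(u^j),\qquad 1\le j\le m,
\end{equation}
together with the angular derivatives of this relation. Indeed, at each step
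the term containing $\sigma$ is of lower order than the term containing
$\eth$. The remaining equation, $\eth F_0+\sigma F_1=0$, then forces
$\eth^{m+1}F_m=0$. Thus $F_m$ lies in a space of dimension $(m+1)(k-m+1)$,
and summing over $m$ gives \eqref{eq:flatdim}.

For a twistor of degree one, $\dot F_0=-F_1'$ and $F_0'=-\sigma F_1$, so
that $\dot\sigma F_1=F_1''=0$. A non-zero polynomial is non-zero on a dense
set, and hence $N\equiv0$. Equality in \eqref{eq:flatdim} requires such a
twistor, so it too implies $N\equiv0$.

For the converse, and for later use, we associate with any complex cut $w$
the quantities
\begin{equation}\label{eq:vM}
v=u-w,\qquad M=L-w',\qquad \mu_\alpha=\alpha M-\alpha'v,
\end{equation}
where $\alpha$ is a polynomial of bidegree $(1,0)$. They satisfy
\begin{equation}
Dv=M,\qquad DM=\sigma-w'',\qquad D\mu_\alpha=\alpha(\sigma-w''),
\end{equation}
and $\tilde\mu_{\tilde\alpha}=\bar J^{-1}\mu_\alpha$ under a change of
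frame. If $N\equiv0$ we can choose $w$ with $w''=\sigma$. Then $1$,
$\bar z$, $\mu_1$ and $\mu_z$ belong to $\cT_1$. Their $k$-fold products are
independent, as one sees from their degrees and leading coefficients, and
they exhaust the bound. This proves (A).

\subsection{Quadratic twistors and symmetries}\label{sec:quadratic}
By (A), the first twistors which might survive radiation have degree two.
Write
\begin{equation}
F=UL^2-VL+W,
\end{equation}
where $U$ is a polynomial of bidegree $(2,k-2)$. For $k=2$ this property of
$U$ follows from \eqref{eq:top} on any section, and $U,V,W$ are the
components in $\gamma^{AB}=Uo^Ao^B+Vo^{(A}\iota^{B)}+W\iota^A\iota^B$.
Equation \eqref{eq:DF} reads
\begin{equation}\label{eq:UVW}
\dot U=0,\qquad \dot V=\eth U,\qquad \dot W=\eth V-2\sigma U,\qquad
\eth W=\sigma V .
\end{equation}
Thus $V=u\,\eth U+f$, where $f$ has homogeneity $(1,k-1)$. The last two
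equations are compatible if and only if
\begin{equation}\label{eq:I}
\eth^2V=V\dot\sigma+2U\eth\sigma+3\sigma\eth U .
\end{equation}
Given a pair $(U,f)$ satisfying \eqref{eq:I}, we can solve
$\eth W=\sigma V$ on the cut $u=0$ and propagate $W$ along the generators.
The result is a twistor, and it is unique up to a trivial one.

In \cite{goodenbour} the term $V\dot\sigma$ and the rest of \eqref{eq:I} are
required to vanish separately. They need not do so, and this is the source
of the radiating solutions. For $k=2$, \eqref{eq:I} says that the complex
BMS vector field
\begin{equation}
X=2U\partial_z+V\partial_u
\end{equation}
preserves $\sigma$. Since $X$ is complex, it need not preserve $\bar\sigma$.

Differentiating \eqref{eq:I} with respect to $u$ and using $U'''=0$, we find
$X\dot\sigma+4U'\dot\sigma=0$. Equivalently,
\begin{equation}\label{eq:Phi}
X\Phi=0,\qquad \Phi=U^2\dot\sigma .
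\end{equation}

We record two identities. If $w$ is a complex cut, then
\begin{equation}\label{eq:fw}
f=2Uw'-U'w\quad\Longrightarrow\quad f''=2Uw'''+3U'w'' .
\end{equation}
Also, in the notation \eqref{eq:vM},
\begin{equation}\label{eq:E}
E_U=UM^2-U'vM+\tfrac12U''v^2\quad\Longrightarrow\quad
DE_U=(2UM-U'v)(\sigma-w'') .
\end{equation}
Since $E_{\alpha\beta}=\mu_\alpha\mu_\beta$ and $E_U$ is linear in $U$ over
polynomials in $\bar z$, it transforms in the same way as a twistor of
valence $k$.

\section{Valence-two twistors on \emph{radiating} sections}
\label{sec:valencetwo}
Let $\mathfrak{k}$ be the space of pairs $(U,f)$ satisfying \eqref{eq:I}
with $k=2$, so that
\begin{equation}
\dim\cT_2=3+\dim\mathfrak{k}.
\end{equation}
No fall-off is assumed in this section.

\begin{result}{B}
On any section $\cS$, exactly one of the following holds.
\begin{enumerate}
\item $N\equiv0$, and $\dim\cT_2=10$.
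\item $N\not\equiv0$ but $\dot N\equiv0$, and $7\le\dim\cT_2<\infty$.
\item $\dot N\not\equiv0$, and $\dim\cT_2$ is $3$, $4$ or $6$. It is $6$ if
and only if
\begin{equation}\label{eq:ST}
\sigma=\eth^2w+\frac{c}{(u-w)^3},
\end{equation}
where $c$ is a non-zero polynomial of bidegree $(0,4)$ and $w$ is a complex
cut such that $u-w$ has no zero on $\cS$.
\end{enumerate}
On every section, each dimension allowed in each case is attained by some
shear. The possible dimensions are therefore the integers greater than two
other than five.
\end{result}

The first case is contained in (A). We take the other two in turn.

\subsection{Constant news}
An element of $\mathfrak k$ with $U=0$ satisfies
\begin{equation}\label{eq:hill}
f''=\nu f,\qquad \nu=\dot\sigma|_{u=0}.
\end{equation}
The pair $(f,f')$ is a section of a rank-two bundle, with transition law
\begin{equation}
(\tilde f,\tilde f')=\bar J^{-1}\left(J^{-1}f,\ Jf'-J'f\right)
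\end{equation}
of determinant $\bar J^{-2}$. Written as a first-order system,
\eqref{eq:hill} is a Cauchy--Riemann equation for the complex coordinate
$\bar z$. On a Riemann surface every such equation defines a holomorphic
structure \cite{km}, so the solutions are the holomorphic sections of a
bundle $\cE_\nu$ of degree two. In particular, a solution which vanishes on
an open set vanishes everywhere. By Grothendieck's theorem
\cite{grothendieck},
\begin{equation}
\cE_\nu\cong\cO(1+j)\oplus\cO(1-j)
\end{equation}
for some integer $j\geq0$, and \eqref{eq:hill} has $\max(4,j+2)$ independent
solutions. This is the jumping phenomenon familiar for the normal bundles of
twistor lines \cite{dgt}.

Now suppose that $\dot\sigma=\nu\not\equiv0$ throughout $\cS$. For any
element of $\mathfrak k$, \eqref{eq:Phi} implies that $U^2\nu$ is
antiholomorphic. It has homogeneity $(0,0)$ and so is constant. As $U$ has a
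zero, the constant vanishes, and therefore $U=0$. Equation \eqref{eq:I}
reduces to \eqref{eq:hill}, and
\begin{equation}
\dim\cT_2=3+\max(4,j+2).
\end{equation}

To see that every $j\geq2$ occurs, take a polynomial $p(z)$ of degree $j+1$
with distinct roots $z_i$, and put $y=pP^{-j}e^{\chi}$. Choose the smooth
complex function $\chi$ on the sphere so that $y=z-z_i$ near each root. Then
$y$ has homogeneity $(1,-j)$ and $y''$ vanishes near its zeros, so
$\nu=y''/y$ is smooth with homogeneity $(-4,0)$. The pair $(y,y')$ is a
nowhere vanishing holomorphic section of $\cE_\nu\otimes\cO(-1-j)$. Hence
$\cE_\nu$ is an extension of $\cO(1-j)$ by $\cO(1+j)$, which splits because
$H^1(\cO(2j))=0$. The shear $\sigma=u\nu$ thus has $\dim\cT_2=j+5$. Its news
is non-zero because $\nu=0$ gives $j=0$.

\subsection{Varying news}
Suppose next that $\ddot\sigma\not\equiv0$. If $(0,f)\in\mathfrak k$, then
$\ddot\sigma f=0$ by \eqref{eq:I}. So $f$ vanishes on an open set, and hence
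everywhere. An element of $\mathfrak k$ is therefore determined by $U$, and
$\dim\mathfrak k\le3$. We will show that two independent elements force the
shear to have the form \eqref{eq:ST}, and that this form has three.

Let $(U_1,f_1)$ and $(U_2,f_2)$ be independent. The Wronskian
$\Delta=U_1U_2'-U_2U_1'$ is a non-zero polynomial of bidegree $(2,0)$. Away
from its zeros define
\begin{equation}\label{eq:wdef}
w=\frac{U_2f_1-U_1f_2}{\Delta},\qquad
h=\frac{U_1f_2''-U_2f_1''}{3\Delta},
\end{equation}
noting that $w$ has homogeneity $(1,1)$. Eliminating $\sigma'$ between the
two copies of \eqref{eq:I} leaves an equation along the generators,
\begin{equation}
(u-w)\dot\sigma+3\sigma=3h .
\end{equation}
Thus $c=(u-w)^3(\sigma-h)$ is independent of $u$. It does not vanish
identically, since $\ddot\sigma\not\equiv0$.

Where $c\neq0$ we have $\sigma=h+c/v^3$ with $v=u-w$. Substitute this in
\eqref{eq:I}. The coefficients of $v^{-4}$, $v^{-3}$ and $v^0$ give
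\begin{equation}\label{eq:three}
f_i=2U_iw'-U_i'w,\qquad U_ic'=0,\qquad f_i''=2U_ih'+3U_i'h .
\end{equation}
Comparing the last equation with \eqref{eq:fw}, we get
$2U_i(h-w'')'+3U_i'(h-w'')=0$ for both values of $i$. Since $\Delta\ne0$, it
follows that $h=w''$. We also have $c'=0$ wherever $c\neq0$, and so, by
continuity, wherever $c$ is defined. The zeros of $c$ are therefore
isolated, and all of these relations hold on the whole set $\Delta\neq0$.

It remains to extend $w$ across a zero of $\Delta$, which we place at $z=0$.
Some combination of $U_1$ and $U_2$ has a double zero there, so we may take
$U_2=z^2$ and $U_1=a+bz$ with constant $a,b$. Then $\Delta=z(2a+bz)$, and
\begin{equation}
y=zw=\frac{z^2f_1-(a+bz)f_2}{2a+bz}
\end{equation}
is smooth near $z=0$, whether or not $a$ vanishes. Using $zw'=y'-w$, the
first equation of \eqref{eq:three} becomes
\begin{equation}
zf_1=2U_1(y'-w)-by\quad(a\ne0),\qquad f_1=2by'-3bw\quad(a=0).
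\end{equation}
In either case we can solve for $w$ and conclude that it is smooth.

Now $c=(u-w)^3(\sigma-w'')$ is smooth on the sphere, antiholomorphic, and of
homogeneity $(0,4)$, so it is a polynomial. If $u-w$ vanished at a point of
$\cS$, its Taylor series there would divide that of $c$. This is impossible,
since the formal substitution $u=w$ annihilates the first series and leaves
the second unchanged. We have arrived at \eqref{eq:ST}.

Conversely, if the shear has the form \eqref{eq:ST}, then \eqref{eq:E} shows
that
\begin{equation}\label{eq:FU}
F_{[U]}=E_U+\frac{cU}{v^2}
\end{equation}
is a twistor for \emph{every} $U$ of bidegree $(2,0)$. Hence
$\dim\mathfrak k=3$, and the value $\dim\mathfrak k=2$ never occurs. These
twistors obey
\begin{equation}
F_{[1]}F_{[z^2]}-F_{[z]}^2=c(\bar z).
\end{equation}
When $c$ is the square of a quadratic with distinct roots, this is the
equation of the twistor space of the Eguchi--Hanson metric \cite{hitchin}.

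\subsection{Examples}\label{sec:examples}
Take any complex cut whose imaginary part has no zero, for instance $w=-iP$.
The following shears are then smooth on all of $\scri^+$, carry finite
energy, and have $\ddot\sigma\not\equiv0$ on every section.

The shear \eqref{eq:ST} has six twistors. If we replace $c$ by a smooth
function of homogeneity $(0,4)$ which is not antiholomorphic, the
substitution leading to \eqref{eq:three} gives $Uc'=0$. So $U=0$, and there
are three twistors. Finally, fix a non-zero $U$ of bidegree $(2,0)$ and a
non-zero polynomial $c_6$ of bidegree $(0,6)$. By \eqref{eq:E},
\begin{equation}\label{eq:four}
\sigma=w''+\frac{c_6U}{v^5}\qquad\text{admits}\qquad
F=E_U+\frac{c_6U^2}{2v^4}.
\end{equation}
This shear has a pole of order five in $u$ and so is not of the form
\eqref{eq:ST}. It therefore has exactly four twistors, which completes the
proof of (B).

\section{Helicity and bursts of radiation}\label{sec:radiation}
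We now take $\cS=\scri^+$ and ask which radiation is compatible with a
non-trivial twistor.

\subsection{Radiation of finite energy}
The two helicities of the gravitational field are carried by the two signs
of frequency in the complex function $N$. In the examples above with four or
six twistors, the news extends holomorphically to a half-plane in $u$, so
only one helicity is present. This is a general phenomenon.

\begin{result}{C}
Suppose that $0<\int_{\scri^+}|N|^2\,du\,dS<\infty$. Then $\dim\cT_2$ is
$3$, $4$ or $6$. If it exceeds $3$, then either $N$ has purely positive
frequency on almost every generator, or it has purely negative frequency on
almost every generator. Moreover, on almost every generator,
\begin{equation}\label{eq:PW}
\int_{-\infty}^{\infty}\frac{\log|N|}{1+u^2}\,du>-\infty .
\end{equation}
\end{result}

Finite, non-zero energy excludes the first two cases of (B). So a
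non-trivial twistor has $U\neq0$. By a M\"obius transformation and a
constant rescaling we may arrange that $U=1$ or $U=z$. Let $\Omega$ be the
sphere with the zeros of $U$ removed, and introduce
\begin{equation}
d\zeta=\frac{dz}{U},\qquad t=\frac{u}{|U|}.
\end{equation}
With the metric $|d\zeta|^2$, $\Omega$ is a flat plane or a flat cylinder.
In the coordinates $(t,\zeta)$, equation \eqref{eq:Phi} becomes
\begin{equation}\label{eq:rigid}
\left(2\partial_\zeta+\frac{f}{|U|}\partial_t\right)\Phi=0,
\end{equation}
whose coefficients are independent of $t$. Since $|U|\le\sqrt2P$,
\begin{equation}
\int|\Phi|^2\,dt\,d^2\zeta=\int|U||\dot\sigma|^2\,du\,d^2z
\le\sqrt2\int P|\dot\sigma|^2\,du\,d^2z .
\end{equation}
The last integral is a constant multiple of the radiated energy, so
$\Phi\in L^2(\mathbb{R}\times\Omega)$.

Let $\hat\Phi_\omega=\int\Phi e^{-i\omega t}dt$ be the Fourier transform.
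For almost every $\omega$, it belongs to $L^2(\Omega)$ and satisfies the
transform of \eqref{eq:rigid} as a distribution. (It suffices to test
against a countable dense set of functions on $\Omega$.) As $\Omega$ is an
open subset of $\mathbb C$, there is a smooth function $s$ on it with
$2\partial_\zeta s=f/|U|$. By Weyl's lemma,
\begin{equation}\label{eq:gomega}
\hat\Phi_\omega=e^{-i\omega s}g_\omega,\qquad
|\hat\Phi_\omega|=e^{\omega\,\mathrm{Im}\,s}|g_\omega| ,
\end{equation}
where $g_\omega$ is antiholomorphic on $\Omega$.

Take two such frequencies $\omega_+>0>\omega_-$, and choose $0<\theta<1$
with $\theta\omega_++(1-\theta)\omega_-=0$. The exponential weights cancel
in the combination
\begin{equation}
H=|\hat\Phi_{\omega_+}|^{2\theta}|\hat\Phi_{\omega_-}|^{2-2\theta}
=|g_{\omega_+}|^{2\theta}|g_{\omega_-}|^{2-2\theta}.
\end{equation}
The first expression shows, by H\"older's inequality, that $H$ is
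integrable. The second shows that it is subharmonic. The mean value
inequality on discs of a fixed radius then implies that $H$ tends to zero at
infinity in $\Omega$, and the maximum principle gives $H\equiv0$. Hence one
of $g_{\omega_+}$ and $g_{\omega_-}$ vanishes identically. Up to a set of
measure zero, all frequencies present therefore have the same sign. On each
generator $t$ is a positive multiple of the Bondi time and $\Phi$ is a
constant multiple of $\bar N$, so the same is true of $N$.

For a set of frequencies of positive measure, $g_\omega$ is not identically
zero and has only isolated zeros. By Fubini's theorem, $N$ is not
identically zero on almost every generator. A non-zero $L^2$ function whose
Fourier transform is supported on a half-line satisfies \eqref{eq:PW}, by
the theorem of Paley and Wiener \cite{pw}. This proves (C).

It follows that radiation of finite, non-zero energy admits only trivial
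twistors of valence two in each of the following situations:
\begin{itemize}
\item the news vanishes on a set of positive measure;
\item on a set of generators of positive measure, the news decays
exponentially at early or late times;
\item on a set of generators of positive measure, the radiation is linearly
polarized, meaning that $N$ is a constant multiple of a real function of $u$
on each.
\end{itemize}
The first two contradict \eqref{eq:PW}. The third follows because a real
function with frequencies of only one sign must vanish.

\subsection{Twistors which cross a burst}
By a \emph{burst} we mean non-zero news with compact support. We have just
seen that no non-trivial twistor of valence two crosses a burst. At higher
valence some do, and those of degree two can be classified.

\begin{result}{D}
A burst admits a twistor of degree two and valence $k$ if and only if
$k\geq4$ and
\begin{equation}\label{eq:quad}
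\sigma=\eth^2w+q^{-3/2}\,c(t,\bar z),\qquad t=\frac{u-w}{\sqrt q}.
\end{equation}
Here $w$ is a \emph{real} cut, $q$ is a strictly positive polynomial of
bidegree $(2,2)$, and $c(t,\cdot)$ is a polynomial of bidegree $(0,4)$
depending smoothly on $t$ and constant in $t$ for large positive and large
negative $t$.
\end{result}

For $q=P^2$ and $w=0$, the variable $t$ is the Bondi time, and
\eqref{eq:quad} is a pure $\ell=2$ shear with arbitrary time dependence. In
general, \eqref{eq:quad} is the analog of such a quadrupole in the conformal
frame with metric $2\,dz\,d\bar z/q$.

Sufficiency is immediate from \eqref{eq:E}. We have
$Dt=(2qM-q'v)/2q^{3/2}$, and so
\begin{equation}\label{eq:Fquad}
F=E_q-2\int_0^tc(t_1,\bar z)\,dt_1
\end{equation}
is a twistor of valence four. It is the energy integral of the good cut
equation, of the type found locally in \cite{ll}. Multiplication by trivial
twistors gives every higher valence.

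For necessity, let $F$ be a twistor of degree two. By (A), its leading
coefficient $U$ is a polynomial, so \S\ref{sec:quadratic} applies. Choose a
component $\Omega$ of the set $U\neq0$ over which the news is not
identically zero. The argument has four steps.

\subsubsection{Moments of the news}
On a small disc in $\Omega$, choose a branch of $\sqrt U$ and solve
$2Uw_0'-U'w_0=f$ for a complex function $w_0$. Then $\xi=(u-w_0)/\sqrt U$
satisfies $X\xi=0$. If $\Psi$ has compact support in $u$ and $X\Psi=0$, an
integration by parts using $\dot V=U'$ gives
\begin{equation}\label{eq:moment}
\partial_z\int\Psi\,\frac{du}{\sqrt U}
=-\frac{1}{2U^{3/2}}\int\left(V\dot\Psi+U'\Psi\right)du=0 .
\end{equation}
Let $n$ be the least non-negative integer for which
$I_n=\int u^n\dot\sigma\,du$ is not identically zero on $\Omega$. It exists
because a compactly supported function is determined by its moments.
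Applying \eqref{eq:moment} to $\Psi=\Phi\xi^n$, we find that $I_n^2U^{3-n}$
is antiholomorphic on $\Omega$. In particular, the news is not identically
zero on any generator over $\Omega$, with isolated exceptions.

\subsubsection{A foliation by real surfaces}
Put $Y=X/2U=\partial_z+(au+b)\partial_u$, where $a=U'/2U$ and $b=f/2U$. Then
\begin{equation}
[Y,\bar Y]=(\alpha u+\beta)\partial_u,\qquad
\alpha=\tfrac12\partial_z\partial_{\bar z}\log(\bar U/U),
\end{equation}
with $\beta$ independent of $u$. The functions $(\xi,\bar z)$ locally embed
$\scri^+$ as a real hypersurface in $\mathbb C^2$. Its Levi form is
proportional to $\alpha u+\beta$, and \eqref{eq:Phi} says that $\Phi$ is a
CR function on it.

By Lewy's theorem \cite{lewy}, near a point where the Levi form is non-zero,
a smooth CR function is the boundary value of a holomorphic function on one
side. So if $\Phi$ vanishes on an open subset of a connected region where
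$\alpha u+\beta\neq0$, it vanishes throughout that region. Suppose
$(\alpha,\beta)\neq(0,0)$ on some disc. On each generator over the disc,
$\alpha u+\beta$ has at most one zero, and each remaining interval leaves
the support of the news. Then $\Phi$ vanishes over the whole disc,
contradicting the first step. Hence $\alpha=\beta=0$ on $\Omega$.

The equation $\alpha=0$ says that the rational function $U/\bar U$ is a
function of $z$ times a function of $\bar z$. The irreducible factors of $U$
which involve both variables must therefore multiply to give a real
polynomial, up to a constant. So
\begin{equation}\label{eq:factor}
U=q(z,\bar z)\,p(z)\,g(\bar z),\qquad q=\bar q .
\end{equation}
The positive function $T=|q|^{1/2}|p|$ on $\Omega$ has homogeneity $(1,1)$
and satisfies $T'=aT$.

Since $[Y,\bar Y]=0$, the real and imaginary parts of $Y$ are tangent to a
foliation. The leaves are graphs of real solutions of
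$\varphi'=a\varphi+b$. This equation is affine, so on the universal cover of
$\Omega$ the leaves are
\begin{equation}
u=w+tT,\qquad t\in\mathbb R,
\end{equation}
for some real $w$. On each leaf $\Phi$ is antiholomorphic. A leaf on which
$\Phi\not\equiv0$ therefore lies entirely in the support of the news, and
the corresponding values of $t$ form a non-empty bounded set. A deck
transformation acts on $t$ by a translation preserving this set, so it acts
trivially. Thus $w$ is single-valued on $\Omega$, and it is bounded in a
Bondi frame.

\subsubsection{Absence of focal points}
We claim that $qp$ has no zero. Let $\Omega^*$ be the component of the set
$qp\neq0$ which contains $\Omega$. The two differ only by finitely many
zeros of $g$. By the first step and continuity,
\begin{equation}
G=I_n^2(qp)^{3-n}
\end{equation}
is antiholomorphic on $\Omega^*$ and not identically zero.

Measure sizes in a Bondi frame. On each generator over $\Omega$, the news is
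supported in an interval whose length is at most a fixed multiple of $T$.
Its $u$-derivatives are uniformly bounded, so by Taylor's theorem it is
$O(T^r)$ for every $r$. The same is true of $I_n$. It is also true of $G$,
since $|qp|$ is bounded above, and bounded below by a multiple of $T^2$.

Extend $G$ by zero outside $\Omega^*$. The extension is continuous and is
antiholomorphic wherever it is non-zero, so by Rad\'o's theorem \cite{rudin}
it is antiholomorphic on the whole sphere. If $qp$ had a zero, $\Omega^*$
would have a boundary point $z_0$, with $T=O(|z-z_0|^{1/2})$. Then $G$ would
vanish to infinite order at $z_0$, and hence identically. This proves the
claim.

Consequently $p$ is constant and $q$ has bidegree $(2,2)$. We may take $p=1$
and $q>0$. Counting degrees in $\bar z$ in \eqref{eq:factor} gives
$k-2\geq2$.

\subsubsection{The form of the shear}
The real function $w$ is now defined everywhere except at the zeros of $g$.
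Place a zero of order $r$ at $z=0$. Since $(w/T)'=f/(2gqT)$, the bounded
function $B=\bar z^rw/T$ has a derivative $B'$ which extends smoothly to
$z=0$. So $B$ is the sum of a smooth function and a bounded antiholomorphic
function on a punctured disc, and is therefore smooth. Reality of $w$ gives
$z^rB=\bar z^r\bar B$, so the Taylor series of $B$ is divisible by
$\bar z^r$. A function vanishing to infinite order remains smooth on
division by $\bar z^r$. It follows that $w$ is a smooth real cut.

Finally, $w'=aw+b$ is the relation $f=2Uw'-U'w$. By \eqref{eq:fw}, equation
\eqref{eq:I} becomes
\begin{equation}
X\left[q^{3/2}(\sigma-w'')\right]=0 .
\end{equation}
On each of the cuts $u=w+t\sqrt q$, the bracket is antiholomorphic and has
homogeneity $(0,4)$, so it is a polynomial. This is \eqref{eq:quad}, and (D)
is proved.

\section{The Penrose and Dray--Streubel charges}\label{sec:charges}
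We return to valence two and work in a Bondi frame. The components of the
rescaled Weyl spinor satisfy \cite{pr2}
\begin{equation}\label{eq:bianchi}
\dot\psi_j=\eth\psi_{j+1}+(3-j)\sigma\psi_{j+2}\quad(j=1,2,3),\qquad
\psi_3=\eth N,
\end{equation}
where we assume that no matter radiation reaches $\scri^+$. With
$\mathcal M=\psi_2-\sigma N$, the combination $\mathcal M+\eth^2\bar\sigma$
is real.

Up to a common constant factor, Penrose's charge on a cut and the
complex-linear extension of the Dray--Streubel charge are
\cite{penrose82,ds,gps}
\begin{align}
A(\gamma)&=\oint\left(U\psi_1+V\psi_2+W\psi_3\right)dS,\\
Q(X)&=\oint\left[V\,\mathrm{Re}\,\mathcal M
+U\left(\psi_1+\sigma\eth\bar\sigma
+\tfrac12\eth(\sigma\bar\sigma)\right)\right]dS .
\end{align}
On a single cut, $A$ is normally evaluated on products of 2-surface
twistors. Here we evaluate it on $\cT_2$.

\begin{result}{E}
For every $\gamma\in\cT_2$, the charge $A(\gamma)$ has the same value on all
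cuts of $\cS$, whether or not radiation is present. On a cut of constant
$u$,
\begin{equation}\label{eq:AQ}
A(\gamma)=Q(X)+\frac12\oint\left(\sigma\bar\eth^2V
-V\bar\sigma\dot\sigma\right)dS .
\end{equation}
\end{result}

The first assertion is the usual spin-lowering argument, restricted to
$\scri^+$. The pull-back of the 2-form
$\psi_{ABCD}\gamma^{CD}\epsilon_{A'B'}$ has components
\begin{equation}
\phi_1=U\psi_1+V\psi_2+W\psi_3,\qquad \phi_2=U\psi_2+V\psi_3+W\psi_4,
\end{equation}
and it is closed when $\dot\phi_1=\eth\phi_2$. By \eqref{eq:bianchi} and
$\dot U=0$,
\begin{equation}
\dot\phi_1-\eth\phi_2=(\dot V-\eth U)\psi_2
+(\dot W-\eth V+2\sigma U)\psi_3+(\sigma V-\eth W)\psi_4 .
\end{equation}
This vanishes by \eqref{eq:UVW}, and Stokes' theorem gives conservation.

For \eqref{eq:AQ}, integrate the term $W\psi_3$ by parts to obtain
$A=\oint(U\psi_1+V\mathcal M)\,dS$. The reality condition gives
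\begin{equation}
\mathcal M=\mathrm{Re}\,\mathcal M
+\tfrac12\left(\bar\eth^2\sigma-\eth^2\bar\sigma\right).
\end{equation}
Integrating by parts again and using \eqref{eq:I},
\begin{equation}
\oint V\eth^2\bar\sigma\,dS=\oint\left[V\bar\sigma\dot\sigma
-U\left(2\sigma\eth\bar\sigma+\eth(\sigma\bar\sigma)\right)\right]dS .
\end{equation}
Combining these relations proves (E).

The trivial twistors have zero charge. A twistor with $U\neq0$ has a charge
which involves $\psi_1$, and $\psi_1$ is free data on an initial cut. The
shear \eqref{eq:ST} therefore has three independent complex conserved
charges, as many as are needed for the six real components of relativistic
angular momentum.

As an illustration, take \eqref{eq:ST} with $w=iy$, where $y$ is a real
timelike translation. Then $\sigma=O(|u|^{-3})$ and $V=O(|u|)$, so the last
integral in \eqref{eq:AQ} vanishes as $u\to\pm\infty$. The vector field $X$
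is the sum of the complex Lorentz generator
$X_U=2U\eth+u(\eth U)\partial_u$ and a complex translation. Writing $\Delta
Q$ for the total change of a charge along $\scri^+$, we obtain
\begin{equation}
\Delta Q(X_U)=-i\,\Delta Q\big((2U\eth y-y\eth U)\partial_u\big).
\end{equation}
For any amplitude of the radiation, the radiated angular momentum and boost
charge about the cut $u=0$ are thus fixed by $y$ and the radiated
energy-momentum.

\section{Discussion}\label{sec:discussion}
The isomorphism between twistors on $\scri^+$ and twistors in flat spacetime
is one case of a larger classification. When the news decays, the full flat
twistor space exists only in the absence of radiation, at any valence.
Individual twistors can nevertheless persist. At valence two they do so when
a complex BMS vector field preserves the shear, and for finite energy this
can happen only if the radiation has one helicity. When the news does not
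decay, even the dimension can mislead: constant non-zero news can have ten
twistors of valence two, or arbitrarily many.

Reference \cite{goodenbour} describes a sequence of radiation-free periods,
each with its own twistor space and separated from the next by a burst.
Result (C) establishes this picture at valence two, since no non-trivial
solution joins one period to another. Result (D) shows that it does not
extend to all valences. Pure quadrupole radiation, with any waveform and any
amplitude, carries the valence-four twistor \eqref{eq:Fquad} from one period
to the next.

Two questions are not settled here. The shears with exactly four twistors of
valence two are characterized by \eqref{eq:I} and, for finite energy,
constrained by \eqref{eq:gomega}, but we have not given a list of them in
closed form. We have also not classified twistors of degree three or more in
the presence of radiation. For these the integrability condition is
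nonlinear in the shear, and the arguments of \S\ref{sec:radiation} do not
apply. In particular, a cubic twistor of valence three is the only remaining
candidate for a non-trivial twistor which crosses a burst below valence
four.

\end{document}
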